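\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bu}{{\bf u}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Nonexistence of locally self-similar blowup\\ for the generalized SQG equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a locally self-similar solution of the inviscid generalized surface quasi-geostrophic equation (gSQG) in $\R^2$, in the usual integrable Sobolev class, has a constant profile. This holds for every $\beta\in(0,2)$ and every scaling parameter $\alpha>-1$, with no assumption on the profile. The ball of self-similarity may shrink to a point, at any rate slower than the self-similar length scale. This removes the growth hypotheses from the theorems of Xue and of Bronzi, Guimar\~aes and Mondaini, and excludes all the nonconstant profiles that those theorems allow. We also rule out rotated and discretely self-similar blowup, and self-similar blowup with arbitrary rates and a moving center. The proof rests on a support theorem for the Riesz potential, which forces a nonconstant profile to have a closed level curve.
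\end{abstract}

\section{Introduction}\label{sec:intro}

We study self-similar singularities of the generalized surface quasi-geostrophic equation (gSQG)
\begin{equation}\label{gsqg}
\left\{\begin{array}{ll}
\partial_t\theta+\bu\cdot\nabla\theta=0, & x\in\R^2,\ t>0,\\
\bu=-\nabla^\perp I\theta, & x\in\R^2,\ t>0.
\end{array}\right.
\end{equation}
Here $\beta\in(0,2)$, $\nabla^\perp=(-\partial_2,\partial_1)$, and $I$ is the Riesz potential
\begin{equation}\label{riesz}
If(x)=(-\Delta)^{-1+\frac\beta2}f(x)=C_\beta\int_{\R^2}\frac{f(z)}{|x-z|^\beta}\,dz,\qquad C_\beta>0 .
\end{equation}
The value $\beta=1$ gives the SQG equation \cite{CMT}, and the limit $\beta=0$ gives the two-dimensional Euler equations. The ranges $\beta<1$ and $\beta>1$ go back to \cite{CFMR} and \cite{CCCGW}, respectively.

The Cauchy problem is locally well posed in $H^s(\R^2)$ for $s>1+\beta$; see \cite{CCCGW} and the references in \cite{BGM}. The central question is whether these solutions can break down in finite time. Computations for patches and filaments \cite{CFMR,SD14,SD19} suggest a self-similar collapse, so it is natural to ask which self-similar scenarios are compatible with the equation.

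Given a time $T>0$ and a scaling parameter $\alpha>-1$, set
\begin{equation}\label{lambda}
\lambda(t)=(T-t)^{\frac1{1+\alpha}},\qquad \sigma=\beta-1-\alpha .
\end{equation}
The condition $\alpha>-1$ is equivalent to $\sigma<\beta$. A solution is called \emph{locally self-similar}, with \emph{profile} $\Theta:\R^2\to\R$, if
\begin{equation}\label{ansatz}
\theta(x,t)=\lambda(t)^\sigma\,\Theta\Big(\frac{x-x_0}{\lambda(t)}\Big)
\end{equation}
for all $(x,t)\in B_\rho(x_0)\times(0,T)$, where $B_\rho(x_0)$ is some open ball. It is \emph{globally self-similar} if \eqref{ansatz} holds for all $x\in\R^2$.

Globally self-similar solutions with integrable or decaying profiles were excluded by Chae \cite{Chae07,Chae11} for SQG, using particle trajectories, and by Cannone and Xue \cite{CX} for $\beta\le1$, using a local $L^p$ inequality. On the other hand, self-similar solutions of infinite energy do exist; see Castro and C\'ordoba \cite{CC}, Garc\'ia and G\'omez-Serrano \cite{GG}, and Hou, Qin, Sire and Wu \cite{HQSW}.

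The local problem allows growing profiles even when $\theta$ has finite energy. Following work on the Euler equations \cite{CS,BS}, it was studied by Xue \cite{Xue16} for $\beta=1$, and by Bronzi, Guimar\~aes and Mondaini \cite{BGM} for all $\beta\in(0,2)$. To our knowledge, \cite{BGM} contains the strongest results so far. It assumes a bound $\int_{|y|\le L}|\Theta|^r\,dy\lesssim L^{\gamma_0}$, together with a similar bound on $\nabla\Theta$ if $\beta>1$, under restrictions linking the exponents to some $p\in[1,r-1]$. The conclusion is that $\Theta\equiv0$ unless
\begin{equation}\label{window}
\beta-1+\frac{2-\gamma_0}{r}\le\alpha\le\beta-1+\frac2p
\qquad\text{and}\qquad
\int_{|y|\le L}|\Theta|^p\,dy\sim L^{2+p\sigma}\quad(L\gg1).
\end{equation}
This excludes decaying profiles. It leaves open the profiles of size $|y|^\sigma$ with $0\le\sigma<\beta$, which are the ones that match a bounded solution of order one away from $x_0$.

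We close this remaining case. Theorem~\ref{thm:main} states that the profile is always constant, and that it vanishes unless $\alpha=\beta-1$. Nothing is assumed about $\Theta$. Moreover, \eqref{ansatz} is needed only for $|x-x_0|<\rho(t)$, where $\rho(t)/\lambda(t)$ is unbounded as $t\to T$. This is the least one can require if \eqref{ansatz} is to involve the whole profile. Theorems~\ref{thm:dss} and~\ref{thm:rates} extend the result to time-periodic rotating profiles and to arbitrary blowup rates.

Our method differs from the local $L^p$ estimates of \cite{CX,Xue16,BGM}. It uses the antilocality of the Riesz potential: $f$ and $If$ cannot both vanish on an open set unless $f\equiv0$. This principle is due to Riesz \cite{Riesz}; see also \cite{Liess,GSU}, and \cite{IM} for a version involving differential operators with constant coefficients. Kenig, Pilod, Ponce and Vega \cite[Theorem 1.13]{KPPV} applied it to \eqref{gsqg}, showing that $\theta$ cannot be constant and $\bu$ zero on the same open set unless $\theta\equiv0$. Self-similarity gives less information than this, because it constrains only the component of the velocity normal to the level curves of $\theta$. Our main step is a continuation principle along these curves (Lemma~\ref{lem:invariant}). It combines a form of antilocality with the flow-invariance argument of Bony \cite{Bony}. At the end we use the particle trajectory map, as Chae does in \cite{Chae07,Chae11}.

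Section~\ref{sec:results} states the results and Section~\ref{sec:proofs} proves them. Three lemmas used there are proved in Section~\ref{sec:aux}.

\section{Statements of the main results}\label{sec:results}

Throughout, $\beta\in(0,2)$ and $T\in(0,\infty)$ are fixed. By a \emph{solution} we mean a real-valued solution of \eqref{gsqg} in the class considered in \cite{BGM},
\begin{equation}\label{class}
\theta\in\mathcal C([0,T);H^s(\R^2))\cap L^\infty(0,T;L^1(\R^2)),\qquad s>1+\beta .
\end{equation}
We write $B_L=B_L(0)$, we let $|A|$ be the Lebesgue measure of $A$, and we let $R_\omega$ be the rotation by the angle $\omega$. The symbols $\lambda(t)$ and $\sigma$ always have the meaning \eqref{lambda}.

\subsection{The self-similar case}

\begin{theorem}\label{thm:main}
Let $\beta\in(0,2)$ and $\alpha>-1$, and let $\theta$ be a solution. Let $\rho:(0,T)\to(0,\infty)$ be continuous, with
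\begin{equation}\label{radius}
\limsup_{t\to T}\frac{\rho(t)}{\lambda(t)}=\infty .
\end{equation}
Suppose that, for some $x_0\in\R^2$ and some function $\Theta:\R^2\to\R$, identity \eqref{ansatz} holds whenever $0<t<T$ and $|x-x_0|<\rho(t)$. Then $\Theta$ is constant. If $\alpha\ne\beta-1$, then $\Theta\equiv0$.
\end{theorem}

A constant radius satisfies \eqref{radius}. In the setting of \cite{Xue16,BGM} we therefore obtain the following.

\begin{corollary}\label{cor:ball}
Let $\theta$ be a solution that is locally self-similar in $B_\rho(x_0)$, with $\alpha>-1$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\theta$ is constant in $B_\rho(x_0)\times[0,T)$, and all spatial derivatives of $\bu$ are bounded on compact subsets of $B_\rho(x_0)$, uniformly in $t\in[0,T)$. In particular, no singularity forms in this ball.
\item The alternative \eqref{window} can occur only if $\alpha=\beta-1$ and $\Theta$ is a nonzero constant.
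\end{enumerate}
\end{corollary}

\begin{remark}[Sharpness]\label{rem:sharp}
Radial functions are stationary solutions of \eqref{gsqg}. Let $\chi\in\mathcal C_c^\infty(\R^2)$ be radial and equal to $1$ near the origin. Then $\theta=c\chi$ satisfies \eqref{ansatz} near $x_0=0$ with $\alpha=\beta-1$ and $\Theta\equiv c$. So every constant profile occurs.

The threshold $1+\beta$ in \eqref{class} cannot be lowered. Given $s<1+\beta$, choose $\sigma$ with $\max\{0,s-1\}<\sigma<\beta$. The stationary solution $\theta=|x|^\sigma\chi$ belongs to $H^s\cap L^1$. It satisfies \eqref{ansatz} near the origin with $\alpha=\beta-1-\sigma>-1$ and the nonconstant profile $\Theta=|y|^\sigma$.
\end{remark}

\subsection{Discrete self-similarity and arbitrary rates}

The next theorem allows the profile to rotate and to depend periodically on the similarity time. For such scenarios in the Euler and Navier--Stokes equations, see \cite{Xue15,PV}.

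\begin{theorem}\label{thm:dss}
Let $\beta\in(0,2)$, $\alpha>-1$ and $\omega\in\R$, and let $\theta$ be a solution. Let $\rho:(0,T)\to(0,\infty)$ be continuous, with $\rho(t)/\lambda(t)\to\infty$ as $t\to T$. Suppose that $\Theta:\R^2\times\R\to\R$ is periodic in its last variable and that
\begin{equation}\label{dss}
\theta\big(x_0+\lambda(t)R_{\omega\tau}y,\,t\big)=\lambda(t)^\sigma\,\Theta(y,\tau),\qquad\tau=-\log(T-t),
\end{equation}
whenever $0<t<T$ and $|y|<\rho(t)/\lambda(t)$. Then $\Theta$ is constant. If $\alpha\neq\beta-1$, then $\Theta\equiv0$.
\end{theorem}

Power laws play no special role either.

\begin{theorem}\label{thm:rates}
Let $\beta\in(0,2)$ and let $\theta$ be a solution. Let $a,b,\ell,\omega:(0,T)\to\R$ and $X:(0,T)\to\R^2$ be of class $\mathcal C^1$, with $a\ne0$ and $\ell>0$ everywhere, and let $\rho:(0,T)\to(0,\infty)$ be continuous. Assume that $\ell(t)\to0$ and $\rho(t)/\ell(t)\to\infty$ as $t\to T$. Suppose that, for some function $\Theta:\R^2\to\R$,
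\begin{equation}\label{rates}
\theta\big(X(t)+\ell(t)R_{\omega(t)}y,\,t\big)=b(t)+a(t)\Theta(y)
\end{equation}
whenever $0<t<T$ and $|y|<\rho(t)/\ell(t)$. Then either $\Theta$ is constant, or
\begin{equation}\label{flat}
a(t)=O\big(\ell(t)^\gamma\big)\quad\text{as }t\to T,\qquad\text{for every }\ 0<\gamma<\min\{s-1,2\}.
\end{equation}
\end{theorem}

\begin{remark}
Since $\min\{s-1,2\}>\beta$, the bound \eqref{flat} gives $a(t)\ell(t)^{-\beta}\to0$. This quotient is the size of the velocity gradient generated at the scale $\ell(t)$, and in \eqref{ansatz} it equals $(T-t)^{-1}$. Thus Theorem~\ref{thm:rates} excludes, for instance, all logarithmic corrections to \eqref{ansatz}, whatever the motion of the center. The stationary solutions $|x|^\mu\chi$, with $s-1<\mu\le2$ or $\mu=2$, satisfy \eqref{rates} with $a=\ell^\mu$. So the range of $\gamma$ in \eqref{flat} is optimal, up to its endpoint.
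\end{remark}

\begin{remark}
All these results concern exact self-similarity. They do not exclude blowup in which the rescaled solution merely converges to a profile. Nor do they cover the case where \eqref{ansatz} holds only on a bounded set of the variable $(x-x_0)/\lambda(t)$.
\end{remark}

\section{Proofs}\label{sec:proofs}

We first describe the argument. Rescale the solution at two different times and subtract. The difference $f$ is nonzero, but it vanishes in a large ball of the similarity variable. In that ball its potential $If$ is real analytic, and the equation says that $If$ is constant along the level curves of $\Theta$. Using later times, we see that these curves are analytic throughout the plane. We can then continue $If$ analytically along them, and a support theorem shows that $f$ keeps vanishing as we go. Hence $If$ is constant along the whole of each curve that starts in the ball. Since $If$ tends to zero at infinity, some of these curves must be closed. Finally, a closed level curve of $\Theta$ gives a region of area $\sim\lambda^2$ on which $\theta$ has a bump of height $\sim\lambda^\sigma$. The flow preserves both area and height, and the initial datum is too regular to contain such bumps.

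We now record some standard facts. Let $\cY$ be the space of real-valued functions in $L^1(\R^2)\cap L^\infty(\R^2)$, and let $\supp f$ denote the essential support. For $f\in\cY$,
\begin{equation}\label{basic}
If\ \text{is continuous},\qquad \lim_{|x|\to\infty}If(x)=0,\qquad If\ \text{is real analytic in }\R^2\setminus\supp f .
\end{equation}
The first two properties follow by approximating $f$ with functions in $\mathcal C_c(\R^2)$, since $\|If\|_{L^\infty}\le C(\|f\|_{L^1}+\|f\|_{L^q})$ for $2/(2-\beta)<q<\infty$. For the third, the kernel extends holomorphically in $x$ to a complex neighborhood of any point outside $\supp f$, with a bound that is uniform in $z\in\supp f$.

Let $\theta$ be a solution. As $s>1+\beta$, the Cauchy--Schwarz inequality gives
\[
\int_{\R^2}(|\xi|^{\beta-1}+|\xi|^\beta)\,|\widehat\theta(\xi,t)|\,d\xi\le C\|\theta(t)\|_{H^s}.
\]
Hence $\bu$ and $\nabla\bu$ are bounded and continuous on $\R^2\times[0,T']$ for every $T'<T$, and $\theta\in\mathcal C^1([0,T);L^2)$. The flow $\Phi_t$ of $\bu$ consists of area-preserving diffeomorphisms of $\R^2$, and
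\begin{equation}\label{transport}
\theta(\Phi_t(x),t)=\theta(x,0),\qquad 0\le t<T .
\end{equation}
In particular, the $L^1$ and $L^\infty$ norms of $\theta$ are conserved.

We write $\{F,G\}=\nabla^\perp F\cdot\nabla G$, so that \eqref{gsqg} reads $\partial_t\theta=\{I\theta,\theta\}$. If $m(y)=X+\ell R_\omega y$ with $\ell>0$, then $I(f\circ m)=\ell^{\beta-2}(If)\circ m$ and $\{F\circ m,G\circ m\}=\ell^2\{F,G\}\circ m$. Therefore, at each fixed time,
\begin{equation}\label{scaling}
\{I(\theta\circ m),\theta\circ m\}=\ell^\beta\,(\partial_t\theta)\circ m .
\end{equation}

We will also use two facts about a nonconstant real analytic function on a connected open set. Its level sets have measure zero. Its gradient is nonzero almost everywhere, so the preimage of any null set is null.

\subsection{Closed level curves}

The first proposition does not involve time.

\begin{proposition}\label{prop:closed}
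Let $\Theta\in\mathcal C(\R^2)\cap H^1_{\rm loc}(\R^2)$ be nonconstant. Suppose that for every integer $n\ge1$ there is $f_n\in\cY$, $f_n\ne0$, such that
\begin{equation}\label{commute}
f_n=0\quad\text{and}\quad\{If_n,\Theta\}=0\qquad\text{a.e. in }B_n .
\end{equation}
Then there is a bounded open set $W$ such that $\Theta$ is constant on $\partial W$ but not in $W$.
\end{proposition}

\begin{proof}
Put $h_n=If_n$. This function is real analytic in $B_n$. It is not constant there, by Lemma~\ref{lem:support} and because $f_n\neq0$.

The set $Z=\{\nabla\Theta\ne0\}$ has positive measure. Fix $n_0$ with $|Z\cap B_{n_0}|>0$, and write $f=f_{n_0}$ and $h=h_{n_0}$. For $n\ge n_0$, let $U_n$ be the connected component of $B_n\setminus\supp f$ that contains $B_{n_0}$. At almost every point of $Z\cap B_{n_0}$, both $\nabla h$ and $\nabla h_n$ are parallel to the nonzero vector $\nabla\Theta$, by \eqref{commute}. Thus $\{h_n,h\}$ vanishes on a subset of $U_n$ of positive measure. By analyticity,
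\begin{equation}\label{hn:h}
\{h_n,h\}=0\quad\text{in }U_n,\qquad n\ge n_0 .
\end{equation}

Choose $y_*\in Z\cap B_{n_0}$ such that
\begin{enumerate}[label=(\alph*)]
\item $y_*$ is a Lebesgue density point of $Z$;
\item $h(y_*)\ne0$;
\item $h_n(y_*)$ is a regular value of $h_n|_{B_n}$ for every $n\ge n_0$.
\end{enumerate}
Almost every point of $Z\cap B_{n_0}$ has these properties; for (c) we use Sard's theorem. By (b) and \eqref{basic}, the set
\[
K=\{y\in\R^2:\ h(y)=h(y_*)\}
\]
is compact. Fix $n\ge n_0$ with $K\subset B_n$.

Let $\Gamma$ be the connected component of $\{y\in B_n: h_n(y)=h_n(y_*)\}$ that contains $y_*$. By (c), $\Gamma$ is a smooth connected one-dimensional submanifold, closed in $B_n$, and it is a single orbit of the vector field $\nabla^\perp h_n$. In view of \eqref{hn:h}, Lemma~\ref{lem:invariant} applies with $O=B_n$, $H=h_n$ and $U=U_n$. It shows that $h$ is constant on $\Gamma$, that is, $\Gamma\subset K$. Hence $\Gamma$ is compact, so it is a smooth Jordan curve. Let $W$ be the bounded domain it encloses.

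Near any point of $\Gamma$ we may use $h_n$ as one of two smooth coordinates. By \eqref{commute}, the weak derivative of $\Theta$ with respect to the other coordinate is zero. As $\Theta$ is continuous, it is locally constant on $\Gamma$, and so it is constant on $\Gamma=\partial W$. Finally, $W$ has density $1/2$ at $y_*$, so (a) gives $|W\cap Z|>0$. Therefore $\Theta$ is not constant in $W$.
\end{proof}

\subsection{A bound on the amplitude}

All three theorems follow from the next proposition, which uses only a sequence of times.

\begin{proposition}\label{prop:amplitude}
Let $\theta$ be a solution and let $t_n\in(0,T)$. Let $m_n(y)=X_n+\ell_nR_{\omega_n}y$ with $\ell_n>0$ and $\ell_n\to0$, and let $L_n\to\infty$. Let $\Theta:\R^2\to\R$ be nonconstant, and let $E$ be a finite-dimensional subspace of $L^1_{\rm loc}(\R^2)$. Suppose that there are real numbers $a_n\ne0$ and $b_n$, and functions $e_n\in E$, such that
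\begin{equation}\label{slices}
\theta(m_n(\cdot),t_n)=b_n+a_n\Theta\ \text{ in }B_{L_n},\qquad
(\partial_t\theta)(m_n(\cdot),t_n)=e_n\ \text{ a.e. in }B_{L_n}.
\end{equation}
Then the sequence $a_n\ell_n^{-\gamma}$ is bounded for every $0<\gamma<\min\{s-1,2\}$.
\end{proposition}

\begin{proof}
The first identity in \eqref{slices} shows that $\Theta\in\mathcal C(\R^2)\cap H^1_{\rm loc}(\R^2)$ and that $\theta\not\equiv0$. Put $\Theta_n=\theta(m_n(\cdot),t_n)\in\cY\cap H^s$. By \eqref{scaling} and \eqref{slices},
\begin{equation}\label{inE}
\{I\Theta_n,\Theta\}=\ell_n^\beta a_n^{-1}e_n\qquad\text{a.e. in }B_{L_n}.
\end{equation}

Fix $L>0$ and let $V=\spn\{\Theta_n: L_n\ge L\}$. The conservation laws give
\[
\frac{\|\Theta_n\|_{L^1}}{\|\Theta_n\|_{L^\infty}}=\ell_n^{-2}\,\frac{\|\theta(0)\|_{L^1}}{\|\theta(0)\|_{L^\infty}}\longrightarrow\infty .
\]
These two norms are thus not equivalent on $V$, so $V$ is infinite-dimensional. By \eqref{slices} and \eqref{inE}, the linear map
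\[
V\ni f\longmapsto\big(f|_{B_L},\ \{If,\Theta\}|_{B_L}\big)
\]
takes values in the restriction to $B_L$ of $\spn\{1,\Theta\}\times E$, which is finite-dimensional. Its kernel therefore contains a nonzero function. Since $L$ is arbitrary, the hypothesis of Proposition~\ref{prop:closed} holds.

We obtain a bounded open set $W$ and a constant $c$ such that $\Theta=c$ on $\partial W$ and $d:=\sup_W|\Theta-c|>0$. For large $n$ we have $\overline W\subset B_{L_n}$. Then $\theta(\cdot,t_n)=b_n+a_nc$ on the boundary of $m_n(W)$, and this set has area $\ell_n^2|W|$. Lemma~\ref{lem:bump} gives
\[
|a_n|\,d=\sup_{m_n(W)}\big|\theta(\cdot,t_n)-(b_n+a_nc)\big|\le C\,|W|^{\gamma/2}\,\ell_n^\gamma,
\]
with $C$ independent of $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:ball}}

By \eqref{radius}, there are times $t_n\to T$ with $L_n:=\rho(t_n)/\lambda(t_n)\to\infty$. Put $\ell_n=\lambda(t_n)$ and $m_n(y)=x_0+\ell_ny$. Identity \eqref{ansatz} at these times shows that $\Theta\in H^s_{\rm loc}(\R^2)$. Both sides of \eqref{ansatz} are thus $\mathcal C^1$ in time with values in $L^2_{\rm loc}$. They agree on a set that is open in space-time, because $\rho$ is continuous. Differentiating,
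\[
(\partial_t\theta)(m_n(y),t_n)=\ell_n^{\sigma-1}\lambda'(t_n)\,\big(\sigma\Theta-y\cdot\nabla\Theta\big)\qquad\text{a.e. in }B_{L_n}.
\]
So \eqref{slices} holds with $a_n=\ell_n^\sigma$, $b_n=0$ and $E=\spn\{\sigma\Theta-y\cdot\nabla\Theta\}$.

Fix $\gamma$ with $\beta<\gamma<\min\{s-1,2\}$. If $\Theta$ were nonconstant, Proposition~\ref{prop:amplitude} would show that $\ell_n^{\sigma-\gamma}$ is bounded. This is false, since $\sigma<\beta<\gamma$ and $\ell_n\to0$. Hence $\Theta\equiv c$ for some constant $c$.

In the region $|x-x_0|<\rho(t)$ we now have $\nabla\theta=0$, and so $\partial_t\theta=0$ by \eqref{gsqg}. Thus $c\lambda(t)^\sigma$ does not depend on $t$, which forces $c=0$ or $\sigma=0$. This proves Theorem~\ref{thm:main}.

In the setting of Corollary~\ref{cor:ball}, it follows that $\theta=c$ in $B_\rho(x_0)\times[0,T)$, and (ii) is immediate. To finish (i), take $\varphi\in\mathcal C_c^\infty(\R^2)$ equal to $1$ in $B_\rho(x_0)$. The function $\theta(t)-c\varphi$ vanishes in this ball and is bounded in $L^1$ uniformly in $t$. By \eqref{riesz}, all derivatives of its potential are uniformly bounded on compact subsets of the ball. Since $I\varphi$ is smooth, the same holds for $\bu$. \qed

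\subsection{Proof of Theorem~\ref{thm:dss}}

Let $S>0$ be a period of $\Theta$. By periodicity and $\rho/\lambda\to\infty$, formula \eqref{dss} expresses $\Theta$ in terms of $\theta$ on any bounded subset of $\R^2\times\R$. Hence
\[
\Theta\in\mathcal C(\R;H^1_{\rm loc})\cap\mathcal C^1(\R;L^2_{\rm loc}).
\]
Fix $\tau_*\in\R$ and write $\Theta_*=\Theta(\cdot,\tau_*)$. For large $n$, define
\[
\tau_n=\tau_*+nS,\qquad t_n=T-e^{-\tau_n},\qquad \ell_n=\lambda(t_n),\qquad m_n(y)=x_0+\ell_nR_{\omega\tau_n}y,
\]
and let $L_n=\rho(t_n)/\ell_n$. Differentiating \eqref{dss} in time and using periodicity, we obtain \eqref{slices} for the profile $\Theta_*$, with $a_n=\ell_n^\sigma$, $b_n=0$ and
\[
E=\spn\big\{\Theta_*,\ y\cdot\nabla\Theta_*,\ y^\perp\cdot\nabla\Theta_*,\ \partial_\tau\Theta(\cdot,\tau_*)\big\},\qquad y^\perp=(-y_2,y_1).
\]
As in the previous proof, Proposition~\ref{prop:amplitude} and $\sigma<\beta$ imply that $\Theta_*$ is constant.

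Thus $\Theta(y,\tau)=c(\tau)$ for a periodic function $c$. By \eqref{gsqg}, the quantity $\lambda(t)^\sigma c(\tau)$ does not depend on $t$. If $\sigma=0$, then $c$ is constant. If $\sigma\neq0$, periodicity forces $c\equiv0$. \qed

\subsection{Proof of Theorem~\ref{thm:rates}}

Assume that $\Theta$ is nonconstant, and put $m_t(y)=X(t)+\ell(t)R_{\omega(t)}y$. By \eqref{rates}, $\Theta\in H^s_{\rm loc}(\R^2)$. Differentiating the identity $\theta=b+a\,\Theta\circ m_t^{-1}$ in time gives, for almost every $|y|<\rho(t)/\ell(t)$,
\[
(\partial_t\theta)(m_t(y),t)=b'+a'\Theta-a\Big(\frac{\ell'}{\ell}\,y+\omega'y^\perp+\frac1\ell R_{-\omega}X'\Big)\cdot\nabla\Theta .
\]
The right-hand side belongs to the fixed space
\[
E=\spn\big\{1,\ \Theta,\ \partial_1\Theta,\ \partial_2\Theta,\ y\cdot\nabla\Theta,\ y^\perp\cdot\nabla\Theta\big\}.
\]
Proposition~\ref{prop:amplitude} therefore applies to every sequence $t_n\to T$, and shows that $a(t_n)\ell(t_n)^{-\gamma}$ is bounded. This proves \eqref{flat}. \qed

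\section{Auxiliary Results}\label{sec:aux}

The first lemma says that the analytic continuation of a Riesz potential detects the support of its density. It is a form of the antilocality principle of \cite{Riesz,Liess,GSU}, and we give an elementary proof of the version we need. The statement fails for the logarithmic potential, which corresponds to $\beta=0$.

\begin{lemma}\label{lem:support}
Let $f\in\cY$ vanish almost everywhere in an open disc $D$. Suppose that $If|_D$ extends to a real analytic function $\tilde h$ on a larger concentric open disc $D'$. Then $f=0$ almost everywhere in $D'$. In particular, if $If$ is constant in $D$, then $f=0$ almost everywhere in $\R^2$.
\end{lemma}

\begin{proof}
After a translation and a dilation, $D=B_1$ and $D'=B_r$ with $r>1$. We identify $\R^2$ with $\C$. Let $c_k$ be the Taylor coefficients of $(1-w)^{-\beta/2}$ at $w=0$. Since $0<\beta/2<1$, Euler's beta integral gives
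\begin{equation}\label{ck}
c_k=\frac{\Gamma(k+\beta/2)}{\Gamma(\beta/2)\,k!}=\int_0^1t^k\,d\nu(t),\qquad
d\nu(t)=\frac{\sin(\pi\beta/2)}{\pi}\,t^{\frac\beta2-1}(1-t)^{-\frac\beta2}\,dt .
\end{equation}
Here $\nu$ is a probability measure. Also $c_k>0$ and $c_k^{1/k}\to1$. For $|x|<1\le|z|$ we have
\begin{equation}\label{expand}
|x-z|^{-\beta}=|z|^{-\beta}\sum_{j,k\ge0}c_jc_k\Big(\frac xz\Big)^j\Big(\frac{\bar x}{\bar z}\Big)^k,
\end{equation}
and for fixed $x$ the double series converges absolutely and uniformly in $z$.

Fix an integer $l\ge0$ and consider the angular Fourier coefficients
\[
f_l(\varrho)=\frac1{2\pi}\int_0^{2\pi}f(\varrho e^{i\phi})e^{-il\phi}\,d\phi,\qquad
\tilde h_l(\varrho)=\frac1{2\pi}\int_0^{2\pi}\tilde h(\varrho e^{i\phi})e^{-il\phi}\,d\phi .
\]
The function $\tilde h_l$ is real analytic on $(0,r)$. Let $\mu$ be the image of the finite complex measure $2\pi f_l(\varrho)\varrho^{1-\beta-l}\,d\varrho$ on $(1,\infty)$ under the map $\varrho\mapsto\varrho^{-2}$. Its moments are
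\[
M_k=\int_0^1t^k\,d\mu(t)=\int_{|z|>1}f(z)\,|z|^{-\beta}z^{-k-l}\bar z^{-k}\,dz .
\]
Keeping the terms with $j=k+l$ in \eqref{expand}, we find
\begin{equation}\label{hl}
\tilde h_l(\varrho)=C_\beta\,\varrho^lG(\varrho^2)\quad\text{for }0<\varrho<1,\qquad\text{where }\ G(\zeta)=\sum_{k\ge0}c_{k+l}c_kM_k\zeta^k .
\end{equation}

We claim that the series $G$ has radius of convergence at least $r^2$. By \eqref{ck}, for $|\zeta|<1$,
\[
G(\zeta)=\int_0^1\!\!\int_0^1\!\!\int_0^1\frac{t_1^l}{1-\zeta\,t_1t_2t_3}\,d\nu(t_1)\,d\nu(t_2)\,d\mu(t_3).
\]
This formula extends $G$ holomorphically to $\C\setminus[1,\infty)$. On the other hand, $C_\beta^{-1}\zeta^{-l/2}\tilde h_l(\sqrt\zeta)$ is real analytic on $(0,r^2)$. It therefore extends holomorphically to a set $N\subset\{|\zeta|<r^2,\ \operatorname{Re}\zeta>0\}$ that is a union of discs centered at the points of $(0,r^2)$. By \eqref{hl}, the two extensions agree on $(0,1)$, and hence on the connected set $N\setminus[1,\infty)$. Together they define a holomorphic function in $|\zeta|<r^2$, which proves the claim.

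Since $c_k^{1/k}\to1$, it follows that $\limsup_{k\to\infty}|M_k|^{1/k}\le r^{-2}$. The Cauchy transform
\[
F(w)=\int_0^1\frac{d\mu(t)}{w-t},\qquad w\in\C\setminus[0,1],
\]
equals $\sum_kM_kw^{-k-1}$ for $|w|>1$. So it extends holomorphically to $|w|>r^{-2}$. By the Stieltjes inversion formula, $\mu$ is the weak limit of $(2\pi i)^{-1}\big(F(t-i\varepsilon)-F(t+i\varepsilon)\big)\,dt$ as $\varepsilon\to0^+$. Consequently $\mu$ vanishes on $(r^{-2},\infty)$, which means that $f_l=0$ almost everywhere on $(1,r)$.

This holds for every $l\ge0$, and $f_{-l}=\overline{f_l}$ because $f$ is real. Hence $f=0$ almost everywhere in $B_r$. If $If$ is constant in $D$, we may take $r$ arbitrarily large.
\end{proof}

The second lemma is the continuation principle along level curves. Step 2 of its proof is Bony's argument \cite{Bony}.

\begin{lemma}\label{lem:invariant}
Let $f\in\cY$, let $O\subset\R^2$ be open, and let $H$ be real analytic in $O$. Let $U$ be a connected component of $O\setminus\supp f$, and suppose that $\{H,If\}=0$ in $U$. Then every orbit of $\nabla^\perp H$ in $O$ that meets $U$ is contained in $U$, and $If$ is constant along it.
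\end{lemma}

\begin{proof}
Write $Y=\nabla^\perp H$. Since $U$ is a component of $O\setminus\supp f$, we have $\partial U\cap O\subset\supp f$.

\medskip\noindent\emph{Step 1. If $B_\delta(x)\subset U$ and $z\in\partial B_\delta(x)\cap\partial U\cap O$, then $Y(z)\cdot(z-x)=0$.}

Suppose not. Let $x'=(x+z)/2$ and $D=B_{\delta/2}(x')$, so that $\overline D\setminus\{z\}\subset U$. Define
\[
\xi(y)=|y-x'|^2-\delta^2/4,\qquad \eta(y)=H(y)-H(z).
\]
Then $\{\eta,\xi\}(z)=Y(z)\cdot(z-x)\ne0$. Hence $(\xi,\eta)$ are real analytic coordinates that map a neighborhood $N\subset O$ of $z$ onto a square $(-\varepsilon,\varepsilon)^2$. The set $N\cap D$ corresponds to the rectangle $(-\varepsilon,0)\times(-\varepsilon,\varepsilon)$. There $If$ is real analytic, and the equation $\{H,If\}=0$ reads $\partial_\xi If=0$. So $If=g(\eta)$ in $N\cap D$, where $g$ is real analytic on $(-\varepsilon,\varepsilon)$. The function $g(\eta)$ extends $If|_{N\cap D}$ analytically to all of $N$.

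Near every other point of $\partial D$, the function $If$ is itself analytic. Thus each point of $\partial D$ is the center of a disc carrying an analytic function that agrees with $If$ on the part of the disc inside $D$. If two of these discs intersect, their intersection is convex and open, and it contains a point of the segment joining the two centers. It therefore meets $D$, and the two analytic functions agree on it.

It follows that $If|_D$ extends analytically to a neighborhood of $\overline D$, and so to a larger concentric disc. By Lemma~\ref{lem:support}, $f$ vanishes almost everywhere near $z$. This contradicts $z\in\supp f$.

\medskip\noindent\emph{Step 2. Orbits do not leave $U$.}

Otherwise, after replacing $H$ by $-H$ if necessary, there is an integral curve $x:[0,t_1]\to O$ of $Y$ with $x(t)\in U$ for $t<t_1$ and $x(t_1)\in\partial U$. The function $\delta(t)=\dist(x(t),\R^2\setminus U)$ is Lipschitz, positive for $t<t_1$, and zero at $t_1$. Fix a closed disc $\Delta\subset O$ centered at $x(t_1)$. The field $Y$ is Lipschitz on $\Delta$.

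Let $t<t_1$ be close to $t_1$, and suppose that $\delta$ is differentiable at $t$. Choose $z\in\partial U$ with $|x(t)-z|=\delta(t)$. Both $x(t)$ and $z$ lie in $\Delta$. The function $t'\mapsto|x(t')-z|^2-\delta(t')^2$ is nonnegative and vanishes at $t'=t$, so its derivative at $t$ is zero. Using Step 1, we get
\[
\frac{d}{dt}\,\delta^2=2\,Y(x(t))\cdot(x(t)-z)=2\big(Y(x(t))-Y(z)\big)\cdot(x(t)-z)\ge-C\delta^2 .
\]
This holds for almost every $t$ near $t_1$. Gr\"onwall's inequality gives $\delta(t_1)>0$, a contradiction.

Finally, $Y\cdot\nabla If=0$ in $U$, so $If$ is constant along any orbit contained in $U$.
\end{proof}

The last lemma bounds the height of a bump of $\theta$ in terms of its area, uniformly up to time $T$.

\begin{lemma}\label{lem:bump}
Let $\theta$ be a solution and let $0<\gamma<\min\{s-1,2\}$. There is a constant $C$, depending only on $\gamma$, $s$ and $\|\theta(0)\|_{H^s}$, with the following property. If $t\in[0,T)$, if $W\subset\R^2$ is a nonempty bounded open set, and if $\theta(\cdot,t)$ equals a constant $c$ on $\partial W$, then
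\[
\sup_W|\theta(\cdot,t)-c|\le C\,|W|^{\gamma/2}.
\]
\end{lemma}

\begin{proof}
Let $\theta_0=\theta(\cdot,0)$ and $W_0=\Phi_t^{-1}(W)$. The set $W_0$ is bounded and open, and $|W_0|=|W|$. By \eqref{transport}, $\theta_0=c$ on $\partial W_0$ and
\[
M:=\sup_{W_0}|\theta_0-c|=\sup_W|\theta(\cdot,t)-c| .
\]
We may assume $M>0$. Then $M$ is attained at some $z\in W_0$, which is a local extremum of $\theta_0$. Let $z'\in\partial W_0$ be nearest to $z$. The disc $B_{|z-z'|}(z)$ lies in $W_0$, so $\pi|z-z'|^2\le|W|$.

If $\gamma\le1$, the Sobolev embedding shows that $\theta_0$ is H\"older continuous with exponent $\gamma$. If $\gamma>1$, it shows that $\nabla\theta_0$ is H\"older continuous with exponent $\gamma-1$, and moreover $\nabla\theta_0(z)=0$. In both cases,
\[
M=|\theta_0(z)-\theta_0(z')|\le C\,|z-z'|^\gamma\le C\,|W|^{\gamma/2}. \qedhere
\]
\end{proof}

\end{document}
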